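# Geometric Modular Action and the Bisognano–Wichmann Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Dreyer, Florig and Summers showed that modular conjugations satisfying their Condition of Geometric Modular Action, together with transitivity and continuity assumptions, generate a representation of the proper Poincaré group in four dimensions. We extend this theorem to every dimension $d\ge3$ and determine when the representation also contains the modular groups. If the wedge algebras are generated by observables in bounded regions, the modular groups are the Lorentz boosts if and only if the energy has one sign. Thus modular stability is equivalent to the spectrum condition, and modular $P_1CT$ symmetry of a Haag–Kastler vacuum net implies the Bisognano–Wichmann property. An example shows that geometric modular action and positive energy alone imply neither this property nor the continuity of the representation.

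**Table of Contents**

I. Introduction
II. Wedge Transformations in Arbitrary Dimension
III. From Modular Conjugations to a Continuous Representation
IV. The Spectrum Condition Determines the Modular Groups
V. Geometric Modular Action Without Continuity
VI. Summary and Further Remarks

## I. Introduction

The theorem of Bisognano and Wichmann [4] makes two assertions about the vacuum and the wedge algebras of a finite-component Wightman field. The modular conjugations implement reflections, and the modular groups implement boosts. For nets of local observables, Guido and Longo [14] derived the first assertion from the second. The first, often called modular $P_1CT$ symmetry, has been used as a postulate in its own right [16]. The main purpose of this paper is to derive the second assertion from it.

We work in the framework of Buchholz, Dreyer, Florig and Summers [8], in which no symmetry is given in advance. Let $\mathcal W$ be the set of wedges in $\mathbb R^d$, that is, the Poincaré transforms of $W_R=\{x_1>|x_0|\}$. For $W\in\mathcal W$, let $W'$ be its causal complement and $g_W\in\mathcal P_+$ the reflection about its edge. Let $\Lambda_W(t)$ be the boosts preserving $W$, normalized so that a future lightlike vector $\ell$ with $W+\ell\subset W$ is multiplied by $e^t$. Suppose von Neumann algebras $\mathcal R(W)$ on a separable Hilbert space $\mathcal H$ have a common cyclic and separating vector $\Omega$. Write $J_W,\Delta_W$ for the modular objects and $\mathcal J$ for the group generated by the $J_W$. As in [9], we include transitivity in the basic condition.

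**Condition of Geometric Modular Action (CGMA).**

(i) $\mathcal R(W_1)\subset\mathcal R(W_2)$ if and only if $W_1\subset W_2$.

(ii) If $W_1\cap W_2\neq\emptyset$, then $\Omega$ is cyclic for $\mathcal R(W_1)\cap\mathcal R(W_2)$.

(iii) If $\Omega$ is cyclic for $\mathcal R(W_1)\cap\mathcal R(W_2)$, then $\overline{W_1}\cap\overline{W_2}\ne\emptyset$.

(iv) The adjoint action of $\mathcal J$ permutes the algebras $\mathcal R(W)$, and does so transitively.

For $d=4$, and under a net continuity condition, Theorem 4.3.9 of [8] provides a continuous covariant representation $U$ of $\mathcal P_+$ with $U(g_W)=J_W$. Theorem 5.1.2 there shows that the *modular stability condition* $\Delta_W^{it}\in\mathcal J$ implies the spectrum condition, up to a sign. The continuity assumption was later removed for the translations [9], and for the whole group when the net is locally generated [10]. In these papers modular stability remains a separate postulate.

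Outside the Wightman setting, the modular groups have been identified with boosts under additional hypotheses. These include conformal covariance [7], asymptotic completeness [19], [12], a restriction on the Poincaré representation [18], and Borchers' reality condition [6]. Davidson's preprint [11, Theorem 7] asserts that the geometric actions of the conjugations and of the groups are equivalent, under assumptions which do not include the spectrum condition. That statement is contradicted by the first example in [8, §5.3], the tensor product of a free field with its reflected copy. The second example there has positive energy and geometric conjugations but violates modular covariance. Its wedge algebras are not generated by local observables.

We shall show that these are the only obstructions. The hypothesis we need is the double cone case of the one used in [10], and it holds by construction for Haag–Kastler nets.

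**Local Generation.** For compact $C\subset\mathbb R^d$ put $\mathcal R(C)=\bigcap_{V\in\mathcal W,\,V\supset C}\mathcal R(V)$. Each $\mathcal R(W)$ is generated by the algebras $\mathcal R(C)$ with $C\subset W$.

In Chapters II and III we extend Theorem 4.3.9 of [8] to all $d\ge3$, using only one part of its continuity assumption. The argument in [8] needs the stabilizer of a wedge in the connected Lorentz group to be abelian, which fails for $d>4$.

Chapter IV contains the main result, Theorem 4.4. For locally generated nets satisfying the CGMA, the spectrum condition (with either sign), modular stability and the identity $\Delta_W^{it}=U(\Lambda_W(\mp2\pi t))$ are equivalent. Nothing is assumed about fields, particles or multiplicities.

In Chapter V we construct a net in four dimensions which satisfies the CGMA and has positive energy, but for which $U$ is discontinuous and the modular groups are not geometric. So the continuity assumption in [8] cannot simply be deleted.

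## II. Wedge Transformations in Arbitrary Dimension

From now on $d\ge3$. For $n\in S^{d-2}$ and $r\in\mathbb R$, put $\ell_n=(1,n)$ and
$$H^\pm(n,r)=\{x:\pm(x\cdot\ell_n-r)>0\}.$$
The wedges are the sets $H^+(n,r)\cap H^-(m,s)$ with $n\neq m$. We call $(n,m)$ the *direction* of such a wedge. The wedges with a given direction are translates of one another and form a *coherent class*. Wedges related by inclusion are coherent, and each class is ordered like $\mathbb R^2$ with the product order.

As in [8, §4.1], we pass from wedges to half-spaces and then to points. The passage to points is carried out differently.

**Proposition 2.1.** *Let $\tau$ be a bijection of $\mathcal W$. Suppose $\tau$ and $\tau^{-1}$ preserve inclusion and map pairs with disjoint closures to disjoint pairs. Then $\tau$ is induced by a Poincaré transformation composed with a dilation.*

*Proof.* Write $V\ll W$ if $\overline V\subset W$. This holds exactly when $V\subset W$ and the wedges between them are not linearly ordered. Hence $\tau$ preserves $\ll$, as well as coherence. If $W_1$ and $W_2$ meet, so do suitable $V_i\ll W_i$. The closures of $\tau V_1$ and $\tau V_2$ then meet, so $\tau W_1$ and $\tau W_2$ meet. The same applies to $\tau^{-1}$, so both maps preserve disjointness.

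Consider the maximal families in which any two wedges are comparable but not related by $\ll$. They are obtained by fixing $n,m$ and one of $r,s$, and their unions are the half-spaces $H^\pm$. A half-space is determined by the wedges disjoint from it. Therefore $\tau$ induces a bijection of half-spaces. This bijection preserves inclusion and disjointness, and hence opposite pairs.

Each wedge belongs to exactly two such families, so $\tau(H_1\cap H_2)=\tau H_1\cap\tau H_2$ whenever $H_1\cap H_2$ is a wedge. Any two half-spaces of the same sign form wedges with a common third one. Thus $\tau$ preserves all signs or reverses all of them. After composing with $x\mapsto-x$ if necessary,
$$\tau H^\pm(n,r)=H^\pm(n',\varphi_n(r)),$$
where $n\mapsto n'$ is bijective and each $\varphi_n$ is an increasing bijection of $\mathbb R$.

For a function $\gamma:S^{d-2}\to\mathbb R$, consider the wedges $H^+(n,\gamma(n))\cap H^-(m,\gamma(m))$. We claim that $\gamma(n)=x\cdot\ell_n$ for some $x$ if and only if

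$(*)$ any two of these wedges which have disjoint translates are themselves disjoint.

If $\gamma(n)=x\cdot\ell_n$, the wedges are open convex cones with apex $x$. When two of them meet, all their translates meet. This gives $(*)$.

Conversely, assume $(*)$, and let two different chords of the sphere cross at
$$an_1+(1-a)n_2=bm_1+(1-b)m_2,\qquad 0<a,b<1 .$$
The four corresponding lightlike vectors satisfy just one linear relation. So the wedges $H^+(n_i,r_i)\cap H^-(m_i,s_i)$, $i=1,2$, are disjoint exactly when
$$ar_1+(1-a)r_2\ \ge\ bs_1+(1-b)s_2 .$$
By $(*)$ this inequality holds for $r_i=\gamma(n_i)$ and $s_i=\gamma(m_i)$. Exchanging the chords gives equality. Linear interpolation along chords therefore defines a single function on the ball. It is affine on every chord, hence affine. This proves the claim.

Property $(*)$ is preserved by $\tau$ and $\tau^{-1}$. So there is a bijection $\delta$ of $\mathbb R^d$ with $\delta(x)\cdot\ell_{n'}=\varphi_n(x\cdot\ell_n)$, and $\delta W=\tau W$ for all $W$. Now $y-x\in\overline V_+$ means that $y\cdot\ell_n\ge x\cdot\ell_n$ for all $n$, so $\delta$ and $\delta^{-1}$ preserve the causal order. By the Alexandrov–Zeeman theorem [1], [23], such a map in $d\ge3$ is a Poincaré transformation composed with a dilation. ∎

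Assume the CGMA. By (i)–(iii), Proposition 2.1 applies to any unitary or antiunitary operator which fixes $\Omega$ and permutes the wedge algebras. In particular $J_W$ induces a transformation $j_W$. Being an involution, $j_W$ lies in the Poincaré group. Let $G$ be the group generated by the $j_W$. Uniqueness of modular conjugations gives
$$h\,j_W\,h^{-1}=j_{hW},\qquad h\in G. \tag{2.1}$$
Moreover $j_WW\ne W$. Otherwise $\mathcal R(W)$ would be abelian, and it could not have a proper subalgebra with cyclic vector $\Omega$, contrary to (i).

**Proposition 2.2.** *The CGMA implies*
$$J_W\mathcal R(V)J_W=\mathcal R(g_WV)\qquad\text{for all }V,W\in\mathcal W. \tag{2.2}$$

*Proof.* The linear parts of $G$ act on $S^{d-2}$ by Möbius transformations, transitively on unordered pairs of distinct points. This group is therefore unbounded and has no fixed point. By the Cartan decomposition, it contains a sequence which converges to a constant $n$, together with its derivatives, locally uniformly off some point $m$. Composing with a fixed element, we may assume $n\ne m$. A late member of the sequence then contracts a small ball about $n$ into itself, and so has an attracting fixed point.

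Squaring it, we obtain $h\in G$ whose linear part is the direct sum of a nontrivial boost $B$ of a timelike plane $\Pi$ and an orthogonal map of $\Pi^\perp$. The $\Pi$-component of $h$ has a unique fixed point, which we take as the origin.

Let $W$ be a wedge with edge $\Pi^\perp$. Since $hW=W$, the involution $j_W$ commutes with $h$. Its linear part thus preserves both lightlike lines of $\Pi$, and its $\Pi$-component fixes the origin. That component is therefore $\pm1$, and $j_WW\neq W$ selects $-1$. By transitivity, every $j_V$ is the product of $g_V$ and an involutive isometry in the directions of the edge of $V$. It remains to show that this isometry is trivial.

Let $D$ be generated by the $j_{W+a}$, $a\in\Pi$. It acts on $\Pi$ by point reflections and translations, and by (2.1) the kernel of this action is central in $D$. So $D$ is solvable. Since $h$ normalizes $D$, the group $\langle D,h\rangle$ is solvable too. The closure of its linear parts on $\Pi^\perp$ is a compact solvable Lie group, which has an abelian subgroup of finite index.

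Take $a\in\Pi$ timelike and put $k=j_{W+a}j_W$. For some $N\ge1$ the linear parts of $h^N$ and $k^N$ commute. The commutator of $h^N$ and $k^N$ is then a translation with $\Pi$-component $2N(B^N-1)a$.

Let $A$ be the group of translations in $G$. Its real span is invariant under the linear parts of $G$. Applying large positive and negative powers of $h$ to the translation just found, we see that this span contains $\Pi$. By transitivity it is $\mathbb R^d$. Hence the rational multiples of elements of $A$ are dense, and some $d-2$ elements of $A$ span the edge of a wedge $V$.

These translations preserve $V$, so they commute with $j_V$. The isometry which $j_V$ induces on the edge thus has trivial linear part. Being an involution, it is the identity. So $j_V=g_V$, and transitivity completes the proof. ∎

## III. From Modular Conjugations to a Continuous Representation

In this chapter we use only (2.2). It implies $\mathcal R(W)'=\mathcal R(W')$ and $J_{W'}=J_W$. We give $\mathcal W$ its topology as a homogeneous space of $\mathcal P_+^\uparrow$.

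**Inner Continuity.** Whenever $W_k\to W$, the algebra $\mathcal R(W)$ is contained in $\big(\bigcup_m\bigcap_{k\ge m}\mathcal R(W_k)\big)''$.

Local generation implies this condition, because a compact subset of $W$ lies in almost all $W_k$. The net continuity condition of [8, §4.3] also implies it, as one sees by joining the $W_k$ by a path.

Let $K(W)$ be the closure of $\{A\Omega:A=A^*\in\mathcal R(W)\}$.

**Lemma 3.1.** *Under (2.2) and inner continuity, $W\mapsto J_W$ is strongly continuous.*

*Proof.* Regard $\mathcal H$ as a real Hilbert space, and let $E_W$ and $F_W$ be the projections onto $K(W)$ and $iK(W)$. Let $W_k\to W$. Inner continuity gives $E_{W_k}\psi\to\psi$ for $\psi\in K(W)$. Since $K(W)^\perp=iK(W')$, the same argument for $W_k'\to W'$ gives $E_{W_k}\psi\to0$ for $\psi\perp K(W)$. Thus $E_{W_k}-F_{W_k}\to E_W-F_W$ strongly.

By [20], the operator $E_W-F_W$ is injective and has polar decomposition $J_W|E_W-F_W|$. The absolute values also converge strongly, so $J_{W_k}\to J_W$ on the dense range of $|E_W-F_W|$. ∎

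For $d=4$ the next proposition is proved in [8] and [10]. A cohomological argument for general $d$ appears in [11, Theorem 4]. We give a direct proof. Its first two steps come from [8, §4.3], and the next two use the classical theorem of three reflections [3].

**Proposition 3.2.** *If (2.2) holds and $W\mapsto J_W$ is strongly continuous, there is a strongly continuous (anti)unitary representation $U$ of $\mathcal P_+$ with $U(g_W)=J_W$.*

*Proof.* By a reflection we mean one of the $g_W$. For $g=g_W$ put $\widehat g=(g,J_W)$, and let $\widehat G\subset\mathcal P_+\times\mathcal J$ be generated by these elements. If $X\in\widehat G$ lies over $h$, then $X\widehat gX^{-1}=\widehat{hgh^{-1}}$. So the kernel $Z$ of $\widehat G\to\mathcal P_+$ is central. We must show that it is trivial.

1\. *One-parameter groups.* Suppose $g\,x(t)\,g=x(-t)$ for a one-parameter group $x(t)$ and a reflection $g$. Then each $x(t)g$ is a reflection, and $j(t)=\widehat{x(t)g}$ satisfies $j(s)j(t)j(s)=j(2s-t)$. Put $\widehat x(t)=j(t)j(0)$. Induction gives $\widehat x(kt)=\widehat x(t)^k$ for integers $k$. By continuity $\widehat x$ is a one-parameter group, and
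$$j(s)j(t)=\widehat x(s-t). \tag{3.1}$$

2\. *Commuting rotations.* Let $\rho(\phi)$ be the rotations of a spacelike plane, and suppose they commute with $x(t)$. The commutator $c(\phi,t)$ of $\widehat\rho(\phi)$ and $\widehat x(t)$ is central, continuous and multiplicative in each variable. Since $c(2\pi k/m,t)=c(2\pi k,t/m)=1$, it is trivial.

3\. *The rotation group.* For a unit vector $e\in\mathbb R^{d-1}$, let $r_e$ be the linear reflection which reverses $e$ and the time axis. Let $\widehat O$ be generated by the $\widehat r_e$. By (3.1), the product $\widehat r_e\widehat r_{e'}$ is unchanged when $e$ and $e'$ are rotated together in their plane. If $e'=\pm e$, it cancels.

Given a word in the $\widehat r_e$, pick $v\ne0$ in the span of its vectors. Working from the right, we can make all vectors except the first orthogonal to $v$, without enlarging their span. If the word lies in $Z$, its projection fixes $v$, so the first vector is orthogonal to $v$ as well. Induction on the dimension of the span gives $\widehat O\cap Z=\{1\}$.

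4\. *Three-dimensional subspaces.* Let $M$ be a three-dimensional subspace containing the time axis, and consider the linear reflections $g$ which fix $M^\perp$ pointwise. The maps $-g$ are the line reflections of the hyperbolic plane in $M$. The $r_e$ with $e\in M$ correspond to the lines through the point on the time axis.

Any two lines belong to a pencil, whose reflections have the form $x(t)g$, and every pencil has a line through that point. By (3.1), any word in these $\widehat g$ can thus be rewritten so that all letters except the first have the form $\widehat r_e$. If the word lies in $Z$, the first letter preserves the time axis and also has this form. By step 3, the group generated by these $\widehat g$ meets $Z$ trivially.

5\. *The Lorentz group.* Lift each pure boost $B$ to $\widehat B$ by step 1, using $r_e$ with $e$ orthogonal to the boost direction. By step 2 the lift does not depend on $e$. Hence $\widehat O$ permutes these lifts by conjugation.

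Two boosts act in a common subspace $M$. So step 4 gives $\widehat B_1\widehat B_2=\widehat B\widehat R$ with $\widehat R\in\widehat O$, where $B_1B_2=BR$ is the polar decomposition. The products $\widehat B\widehat R$ therefore form a group. It meets $Z$ trivially, by step 3 and uniqueness of the polar decomposition. We obtain a homomorphic lift $\Lambda\mapsto\widehat\Lambda$ of the proper Lorentz group $\mathcal L_+$.

6\. *Translations.* The commutator $c(x,y)\in Z$ of lifts of two translations is multiplicative in each variable. Let $x$ be spacelike and let $y\perp x$ be timelike. Choose a linear reflection $g$ fixing $x$ and reversing $y$. Any lift of $x$ commutes with $\widehat g$ and $\widehat{yg}$, so $c(x,y)=1$. Such $y$ generate $x^\perp$, and $c(x,tx)=1$ by step 1. As spacelike vectors generate $\mathbb R^d$, all lifts of translations commute.

For timelike $y$ put $\widehat y=\widehat{yg}\,\widehat g$, where $g$ is a linear reflection reversing $y$. By step 2 this does not depend on $g$, so $\widehat\Lambda\widehat y\widehat\Lambda^{-1}=\widehat{\Lambda y}$. For future timelike $y,y'$, choose $g$ reversing both. The central element $\widehat y\,\widehat{y'}\,(\widehat{y+y'})^{-1}$ is inverted by conjugation with $\widehat g$, so its square is trivial. This says that $\widehat{2y}\,\widehat{2y'}=\widehat{2y+2y'}$. Hence $y\mapsto\widehat y$ extends to a Lorentz covariant homomorphism on $\mathbb R^d$.

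The products $\widehat y\widehat\Lambda$ now form a subgroup which projects isomorphically onto $\mathcal P_+$. It contains $\widehat r_e$, hence all the $\widehat g$, and so it equals $\widehat G$. This defines $U$. It is continuous along the one-parameter groups of step 1. Their generators span the Lie algebra, so $U$ is continuous. ∎

Since the reflections generate $\mathcal P_+$, this representation is unique. It fixes $\Omega$ and satisfies $U(g)\mathcal R(W)U(g)^{-1}=\mathcal R(gW)$.

## IV. The Spectrum Condition Determines the Modular Groups

Let $\mathcal M$ be a von Neumann algebra with cyclic and separating vector $\Omega$, modular objects $J,\Delta$, and real subspace $K=\overline{\mathcal M_{\rm sa}\Omega}$. Let $T(s)=e^{isP}$ fix $\Omega$, with $P\ge0$ and $T(s)\mathcal MT(-s)\subset\mathcal M$ for $s\geq0$. Borchers' theorem [5] states that
$$\Delta^{it}T(s)\Delta^{-it}=T(e^{-2\pi t}s),\qquad JT(s)J=T(-s). \tag{4.1}$$
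This fixes the action of the modular group of a wedge on the translations. We need the corresponding relation for the null rotations.

Wiesbrock's theory of modular intersections [22] yields such a relation from assumptions on the modular groups. We derive it instead from a geometric observation. A null rotation with parameter $b$ may move a bounded region out of the wedge, but a lightlike translation of order $b^2$ brings it back.

### 4.1. A Commutation Relation for Null Rotations

**Proposition 4.1.** *In the setting of (4.1), let $N(b)=e^{ibY}$ be a continuous unitary group which commutes with $T$ and satisfies $JN(b)J=N(-b)$. Let $\mathcal D$ be the set of $f\in K$ for which there is $\kappa_0\ge0$ with*
$$T(\kappa_0b^2)N(b)f\in K\qquad\text{for all }b\in\mathbb R. \tag{4.2}$$
*If $\mathcal D$ is dense in $K$, then $\Delta^{it}N(b)\Delta^{-it}=N(e^{-2\pi t}b)$.*

*Proof.* The kernel of $P$ reduces $\Delta$, $J$ and $N$, and hence $K$. On this kernel, (4.2) says that every $N(b)$ preserves $K$. So $N(b)$ commutes with $J$ there, which forces $N=1$. We may therefore restrict to the orthogonal complement and assume $P$ is injective. Put $Q=Y/P$, defined by the joint functional calculus. By (4.1) it suffices to prove that $e^{icQ}$ commutes with $\Delta$ for every real $c$.

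We use the familiar normal form of the pair $(K,T)$, cf. [17]. By (4.1) and the Stone–von Neumann theorem, the Hilbert space is $L^2(\mathbb R,d\theta;\mathfrak k)$, with
$$P=e^\theta,\qquad(\Delta^{it}\psi)(\theta)=\psi(\theta-2\pi t),\qquad(J\psi)(\theta)=\Gamma\psi(\theta).$$
Here $\Gamma$ is a fixed conjugation of $\mathfrak k$, because $J$ commutes with $P$ and $\Delta^{it}$. By the Paley–Wiener theorem, $D(\Delta^{1/2})$ is the $\mathfrak k$-valued Hardy space $H^2$ of the strip $\Sigma=\{0<\operatorname{Im}\theta<\pi\}$, and $(\Delta^{1/2}\psi)(\theta)=\psi(\theta+i\pi)$. Evaluation at $\theta\in\Sigma$ obeys
$$\|\psi(\theta)\|\le C(\operatorname{Im}\theta)\,\big(\|\psi\|+\|\Delta^{1/2}\psi\|\big). \tag{4.3}$$
Elements of $K$ satisfy $\Delta^{1/2}\psi=J\psi$, that is, $\psi(\theta)=\Gamma\psi(\bar\theta+i\pi)$. We write $p=e^\theta$, which ranges over the upper half-plane. On the *midline* $\operatorname{Im}\theta=\pi/2$ we have $p=i\eta$ with $\eta>0$.

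Fix $f\in\mathcal D$. By (4.2), the vector $N(b)f$ has the analytic continuation
$$f_b(\theta)=e^{-i\kappa_0b^2p}\,\big(T(\kappa_0b^2)N(b)f\big)(\theta).$$
It is continuous in $b$, its values on the midline are fixed by $\Gamma$, and
$$\|f_b(\theta)\|\le2C(\operatorname{Im}\theta)\,e^{\kappa_0b^2\operatorname{Im}p}\,\|f\|. \tag{4.4}$$

1\. *On the midline, $\langle f_b(\theta),f_{b'}(\theta)\rangle$ depends on $b,b'$ only through $b+b'$.* This is a pointwise form of the symmetry behind the local semigroups of reflection positivity [15]. To prove it, take scalar products antilinear in the first variable and consider the analytic function
$$\Phi(\theta)=\langle\Gamma f_b(\theta),f_{b'}(\theta)\rangle-\langle\Gamma f_0(\theta),f_{b+b'}(\theta)\rangle .$$
For large $s$, the function $e^{isp}\Phi$ belongs to $H^1(\Sigma)$. For every bounded Borel function $m$,
$$\langle JN(b)f,\,m(P)N(b')f\rangle=\langle Jf,\,m(P)N(b+b')f\rangle .$$
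So the boundary values of $\Phi$ on $\mathbb R$ vanish, and $\Phi=0$. On the midline $\Gamma$ may be omitted, which proves the assertion.

2\. *A Gaussian average.* For $\kappa>\kappa_0$ and $c\in\mathbb R$, put
$$A_c=\exp\Big(-\frac{i(Y-2\kappa c)^2}{4\kappa P}\Big)f .$$
We claim that $A_c\in D(\Delta^{1/2})$, with
$$\Delta^{1/2}A_c=\exp\Big(\frac{i(Y+2\kappa c)^2}{4\kappa P}\Big)Jf, \tag{4.5}$$
$$A_c(\theta)=\Big(\frac{-i\kappa p}{\pi}\Big)^{1/2}\int e^{i\kappa pb^2-2i\kappa cb}f_b(\theta)\,db,\qquad\theta\in\Sigma. \tag{4.6}$$

The vectors $\psi_b=T(\kappa b^2)N(b)f$ lie in $K$, so $\Delta^{1/2}\psi_b=T(-\kappa b^2)N(-b)Jf$. For $\varepsilon>0$ the function
$$m_\varepsilon(p)=\big((\varepsilon-i\kappa p)/\pi\big)^{1/2}(1-i\varepsilon p)^{-1}$$
is bounded and analytic in the upper half-plane. Hence
$$A_{c,\varepsilon}=m_\varepsilon(P)\int e^{-\varepsilon b^2-2i\kappa cb}\,\psi_b\,db$$
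belongs to $D(\Delta^{1/2})$, the integral converging in the graph norm. Evaluating the Gaussian integrals by the spectral theorem gives
$$A_{c,\varepsilon}=(1-i\varepsilon P)^{-1}\exp\Big(-\frac{(Y-2\kappa c)^2}{4(\varepsilon-i\kappa P)}\Big)f,$$
$$\Delta^{1/2}A_{c,\varepsilon}=(1+i\varepsilon P)^{-1}\exp\Big(-\frac{(Y+2\kappa c)^2}{4(\varepsilon+i\kappa P)}\Big)Jf .$$
The operators on the right are contractions and converge strongly as $\varepsilon\to0$. Since $\Delta^{1/2}$ is closed, (4.5) follows. Formula (4.6) follows from (4.3) and dominated convergence, using (4.4) and $\kappa>\kappa_0$.

3\. *Decay on the midline.* For $p=i\eta$, formula (4.6) gives the absolutely convergent integral
$$\|A_c(\theta)\|^2=\frac{\kappa\eta}{\pi}\iint e^{-\kappa\eta(b^2+b'^2)}\,e^{2i\kappa c(b-b')}\,\langle f_b(\theta),f_{b'}(\theta)\rangle\,db\,db'.$$
By step 1 it factorizes in the variables $b+b'$ and $w=b-b'$. Only the factor
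$$\int e^{-\kappa\eta w^2/2+2i\kappa cw}\,dw=\Big(\frac{2\pi}{\kappa\eta}\Big)^{1/2}e^{-2\kappa c^2/\eta}$$
depends on $c$. With (4.3) we conclude that, on the whole midline,
$$\|A_c(\theta)\|=e^{-\kappa c^2/\eta}\,\|A_0(\theta)\|\le\text{const}\cdot e^{-\kappa c^2/\eta}. \tag{4.7}$$

4\. *Division by an inner function.* Put $q=-1/p$ and $a=\kappa c^2$. The substitution $\psi(\theta)\mapsto q^{-1/2}\psi(\theta)$ maps $H^2(\Sigma)$ onto the Hardy space of the upper $q$-half-plane. Let $F$ be the image of $A_c$.

In $\operatorname{Im}q\ge1$ the function $F$ is bounded. So $e^{-iaq}F(q)$ has exponential type there and is bounded on the boundary line. By (4.7) it is also bounded on the imaginary axis. The Phragmén–Lindelöf theorem, applied to the two quadrants, shows that it is bounded throughout $\operatorname{Im}q\ge1$.

By the Paley–Wiener theorem, $F$ is then the Fourier–Laplace transform of an $L^2$ function supported in $[a,\infty)$. Hence $e^{-iaq}F$ also lies in the Hardy space. In operator terms, $e^{ia/P}A_c\in D(\Delta^{1/2})$ and
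$$\Delta^{1/2}e^{ia/P}A_c=e^{-ia/P}\Delta^{1/2}A_c .$$

Insert (4.5) and expand the squares. The terms in $c^2$ cancel, leaving
$$\Delta^{1/2}\,e^{icQ}\,e^{-iY^2/(4\kappa P)}f=e^{icQ}\,e^{iY^2/(4\kappa P)}Jf .$$
Let $\kappa\to\infty$. Closedness gives $e^{icQ}f\in D(\Delta^{1/2})$ and
$$\Delta^{1/2}e^{icQ}f=e^{icQ}Jf=e^{icQ}\Delta^{1/2}f.$$
The complex span of $\mathcal D$ is a core for $\Delta^{1/2}$, since the domain is $K+iK$ and the graph norm on $K$ is a multiple of the norm. Thus $e^{icQ}$ commutes with $\Delta$. ∎

### 4.2. Modular Stability Is Equivalent to the Spectrum Condition

We return to the net. The last step of the next proof, which removes a one-parameter group commuting with the representation, is a known one; see [18].

**Theorem 4.2.** *Let $d\ge3$, and let the net be isotonous and locally generated and satisfy (2.2). If the representation $U$ of Proposition 3.2 has positive energy, then*
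$$\Delta_W^{it}=U(\Lambda_W(-2\pi t))\qquad\text{for all }W\in\mathcal W,\ t\in\mathbb R .$$

*Proof.* By covariance we may take $W=W_R$. Put $u=x_1-x_0$ and $v=(x_0+x_1)/2$, so that $W=\{u>0,\ v>0\}$. Let $w$ be the coordinate along any unit vector in the edge. The null rotations
$$\nu_b(u,v,w)=\big(u,\ v-bw-\tfrac12b^2u,\ w+bu\big)$$
leave the remaining coordinates and the vector $\ell=(1,1,0,\dots,0)$ fixed. They satisfy
$$g_W\nu_bg_W=\nu_{-b},\qquad\Lambda_W(t)\nu_b\Lambda_W(-t)=\nu_{e^tb}.$$
Put $T(s)=U(s\ell)$ and $N(b)=U(\nu_b)$.

On a compact set $C\subset W$, the coordinates $u,w$ are bounded and $v$ is bounded away from zero. So for large $\kappa_0$,
$$v-bw+(\kappa_0-\tfrac12u)b^2>0\qquad\text{on }C,\text{ for all }b.$$
This means that $\nu_bC+\kappa_0b^2\ell\subset W$. Therefore $f=A\Omega$ satisfies (4.2) for every self-adjoint $A\in\mathcal R(C)$. The algebras $\mathcal R(C)$ form a directed family, so by local generation these vectors are dense in $K(W)$. Proposition 4.1 now shows that
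$$Z_W(t)=\Delta_W^{it}\,U(\Lambda_W(2\pi t))$$
commutes with $N(b)$.

The boosts preserve $\mathcal R(W)$ and $\Omega$, so they commute with $\Delta_W$, and $Z_W$ is a one-parameter group. Duality gives $Z_{W'}(t)=Z_W(-t)$. The argument above, applied to $W'$, shows that $Z_W(t)$ also commutes with the null rotations fixing $(1,-1,0,\dots,0)$.

The two families of null rotations generate $\mathcal L_+^\uparrow$. Since $d\geq3$, this group contains a rotation $\rho$ with $\rho W=W'$. Hence
$$Z_W(t)=U(\rho)Z_W(t)U(\rho)^{-1}=Z_{W'}(t)=Z_W(-t),$$
and $Z_W$ is trivial. ∎

For Haag–Kastler nets we obtain the converse of the Guido–Longo theorem.

**Corollary 4.3.** *Let $\mathcal O\mapsto\mathcal A(\mathcal O)$ be a net of von Neumann algebras over the double cones of $\mathbb R^d$, $d\ge3$, covariant under a continuous positive energy representation of the translations which fixes $\Omega$. Let $\mathcal R(W)$ be generated by the $\mathcal A(\mathcal O)$ with $\overline{\mathcal O}\subset W$, and let $\Omega$ be cyclic and separating for each $\mathcal R(W)$. If $J_W\mathcal A(\mathcal O)J_W=\mathcal A(g_W\mathcal O)$ for all $W$ and $\mathcal O$, then*
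$$\Delta_W^{it}\mathcal A(\mathcal O)\Delta_W^{-it}=\mathcal A(\Lambda_W(-2\pi t)\mathcal O).$$

*Proof.* The wedge algebras are locally generated and satisfy (2.2), so Chapter III provides $U$. It acts covariantly on the $\mathcal A(\mathcal O)$ because its generators $J_W$ do. By (4.1), the given translation by $2\ell$ equals $J_{W+\ell}J_W=U(2\ell)$ whenever $\ell$ is future lightlike and $W+\ell\subset W$. Hence $U$ has positive energy, and Theorem 4.2 applies. ∎

We can now state the main theorem.

**Theorem 4.4.** *Let $d\ge3$ and assume the CGMA. If the net is inner continuous, there is a unique strongly continuous (anti)unitary representation $U$ of $\mathcal P_+$ with $U(g_W)=J_W$. It fixes $\Omega$ and acts covariantly, and wedge duality holds.*

*If the net is locally generated, then it is inner continuous, and the following are equivalent.*

(a) *The spectrum of the translations lies in $\overline V_+$ or in $-\overline V_+$.*

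(b) *$\Delta_W^{it}=U(\Lambda_W(\mp2\pi t))$ for all $W,t$, with one fixed sign.*

(c) *$\Delta_W^{it}\in\mathcal J$ for all $W,t$.*

(d) *The adjoint action of every $\Delta_W^{it}$ permutes the wedge algebras.*

*The upper sign in* (b) *corresponds to positive energy.*

*Proof.* The first part combines Proposition 2.2, Lemma 3.1 and Proposition 3.2. Theorem 4.2 gives (a)⇒(b); for negative energy, apply it to the net $W\mapsto\mathcal R(-W)$. The implications (b)⇒(c)⇒(d) are immediate.

For (d)⇒(a) we adapt the proof of [8, Theorem 5.1.2]. By Proposition 2.1, the operators $\Delta_W^{it}$ induce a group of transformations $h(t)$ preserving $W$. Let $\ell$ be future lightlike with $W+\ell\subset W$. Since $h(t)=h(t/2)^2$, its linear part multiplies $\ell$ by some $e^{\alpha(t)}$, and $\alpha$ is additive. Put $T(s)=U(s\ell)=e^{isP}$. From $T(2s)=J_{W+s\ell}J_W$ we obtain
$$\Delta_W^{it}T(s)\Delta_W^{-it}=T(e^{\alpha(t)}s).$$

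If $\alpha$ were discontinuous, there would be $t_k\to0$ with $\alpha(t_k)\to\log2$. Then $T(s)=T(2s)$ for all $s$, contradicting (i). So $\alpha(t)=\alpha t$. Also $\alpha\ne0$, since the proper subalgebra $\mathcal R(W+\ell)$ has $\Omega$ as a cyclic vector and so cannot be invariant under the modular group.

On the spectral subspace where $\pm P>0$, the Stone–von Neumann theorem gives $P=\pm e^\theta$ and $(\Delta_W^{it}\psi)(\theta)=\psi(\theta+\alpha t)$. There $D(\Delta_W^{1/2})$ is the Hardy space of the strip between $\mathbb R$ and $\mathbb R-i\alpha/2$. Since $T(1)$ maps $K(W)$ into itself, it is bounded on this Hardy space. If the subspace is nonzero, $\exp(\pm ie^\theta)$ must therefore be bounded in the strip, which requires $\pm\alpha<0$.

Thus $P$ has only one sign. By Lorentz covariance the sign is the same for all future lightlike $\ell$, which is (a). ∎

## V. Geometric Modular Action Without Continuity

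Both parts of Theorem 4.4 use a hypothesis beyond the CGMA. We now show that some such hypothesis is necessary. Let $d=4$, and identify $S^2$ with $\mathbb C\cup\{\infty\}$ and $\mathcal L_+$ with $PSL(2,\mathbb C)\times\{\pm1\}$. The idea is to twist a free field by a discontinuous endomorphism of the Lorentz group. Condition (ii) is the delicate point, and it dictates the choice of endomorphism.

**Lemma 5.1.** *There is a field embedding $\sigma:\mathbb C\to\mathbb C$ which fixes all algebraic numbers and for which $\sigma(z)$ is real only if $z$ is algebraic.*

*Proof.* Choose a transcendence basis $\{z_\alpha\}$ of $\mathbb C$ and algebraically independent reals $\{x_\alpha,y_\alpha\}$. Fix the algebraic numbers, send $z_\alpha$ to $x_\alpha+iy_\alpha$, and extend to the algebraic closure. The numbers $x_\alpha\pm iy_\alpha$ are jointly algebraically independent. So $\sigma(\mathbb C)$ and its complex conjugate have only the algebraic numbers in common. ∎

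For $g\in\mathcal P_+$, let $g^0$ be its linear part. Let $g^\sigma\in\mathcal L_+$ arise from $g^0$ by applying $\sigma$ to the matrix entries and keeping the sign. If $W$ has direction $(n,m)$, let $W^0$ and $W^\sigma$ be the wedges with the origin in their edges and directions $(n,m)$ and $(\sigma n,\sigma m)$. Then $g\mapsto g^\sigma$ is a homomorphism, and
$$(gW)^\sigma=g^\sigma W^\sigma,\qquad(g_W)^\sigma=g_{W^\sigma}. \tag{5.1}$$
The second identity holds because $-g_W^0$ is the only involution in $PSL(2,\mathbb C)$ fixing $n$ and $m$.

We recall some standard facts. Call a closed real subspace $K$ *cyclic* if $K+iK$ is dense. Second quantization assigns to $K$ a von Neumann algebra on Fock space. This assignment preserves and reflects inclusions, and it preserves intersections. The vacuum is cyclic for the algebra exactly when $K$ is cyclic [2], and the modular objects are the second quantizations of those of $K$ [13]. The modular objects of a closed real tensor product are the tensor products of those of the factors.

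Let $U_0$ and $K_0(\cdot)$ be the one-particle representation of $\mathcal P_+$ and the localization subspaces of the hermitian free scalar field of mass $\mu>0$. This field has the Reeh–Schlieder and Bisognano–Wichmann properties, and its net satisfies the CGMA; see [4], [21] and [9, §4]. Define
$$K_1(W)=K_0(W)\oplus\big(K_0(W)\otimes K_0(W^\sigma)\big),$$
$$U_1(g)=U_0(g)\oplus\big(U_0(g)\otimes U_0(g^\sigma)\big).$$
Let $\mathcal R(W)$ and $U$ be their second quantizations, and let $\Omega$ be the Fock vacuum.

**Lemma 5.2.** *If $W_1\cap W_2\ne\emptyset$, then $K_1(W_1)\cap K_1(W_2)$ is cyclic.*

*Proof.* Only the second summand needs attention. If $W_1^\sigma$ and $W_2^\sigma$ meet, the Reeh–Schlieder property in each tensor factor suffices.

Otherwise the four lightlike vectors defining $W_1^\sigma$ and $W_2^\sigma$ are linearly dependent. So the points $\sigma n_1,\sigma m_1,\sigma n_2,\sigma m_2$ either are not all distinct or lie on a circle. In the latter case their cross ratio $\sigma(z)$ is real, where $z$ is the cross ratio of $n_1,m_1,n_2,m_2$. Lemma 5.1 then gives $\sigma(z)=z$. In both cases some $\Lambda\in PSL(2,\mathbb C)$ agrees with $\sigma$ on $n_1,m_1,n_2,m_2$. Thus $W_i^\sigma=\Lambda W_i^0$ for $i=1,2$.

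Applying $1\otimes U_0(\Lambda)^{-1}$, we are left with the subspaces $L(W_i)$, where $L(W)=K_0(W)\otimes K_0(W^0)$. The modular conjugation and modular group of $L(W)$ are $V(g_W)$ and $V(\Lambda_W(-2\pi t))$, where $V(g)=U_0(g)\otimes U_0(g^0)$.

The representation $V$ is continuous and has positive energy and mass $\mu$. On $\mathcal P_+^\uparrow$ it is therefore a direct sum of irreducible representations of integer spin. On each isotypic component, $V(-1)$ is the usual PCT operator tensored with a conjugation of the multiplicity space. Choosing bases fixed by these conjugations exhibits $V$ as a direct sum of one-particle representations of hermitian free fields.

By [4], $L(W)$ is the direct sum of the wedge subspaces of these fields. Their Reeh–Schlieder property shows that $L(W_1)\cap L(W_2)$ is cyclic. ∎

**Theorem 5.3.** *This net on $\mathbb R^4$ satisfies the CGMA, and $U(g_W)=J_W$. The translations are continuous and have positive energy, a mass gap and a unique vacuum. But $U$ is discontinuous, and the modular groups do not permute the wedge algebras.*

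*Proof.* By (5.1), we have $U_1(g)K_1(W)=K_1(gW)$, and the modular conjugation of $K_1(W)$ is $U_1(g_W)$. This gives (iv). The net is isotonous because $W^\sigma$ depends only on the direction of $W$. The rest of (i), and (iii), are inherited from the first summand. Lemma 5.2 is (ii). The translations act as in a free theory of mass $\mu$.

Let $\nu_b\in PSL(2,\mathbb C)$ be the map $z\mapsto z+b$. Take a real transcendental $\lambda>0$ and rationals $\lambda_k\to\lambda$. Then $\nu_{\lambda-\lambda_k}\to1$, whereas
$$U_1(\nu_{\lambda-\lambda_k})\longrightarrow1\oplus\big(1\otimes U_0(\nu_{\sigma(\lambda)-\lambda})\big)\ne1 .$$
So $U$ is discontinuous.

Finally, let $W$ and $V$ have the origin in their edges and directions $(0,\infty)$ and $(0,1)$. Then $W^\sigma=W$ and $V^\sigma=V$. Choose $t$ so that $\Lambda=\Lambda_W(-2\pi t)$ acts as $z\mapsto\lambda z$. If $\Delta_W^{it}\mathcal R(V)\Delta_W^{-it}$ were a wedge algebra, the first summand would force it to be $\mathcal R(\Lambda V)$. Comparing modular conjugations on the second summand would then give $g_{\Lambda V}=g_{(\Lambda V)^\sigma}$. This means $\sigma(\lambda)=\lambda$, which is false. ∎

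## VI. Summary and Further Remarks

In every dimension $d\ge3$, the CGMA and inner continuity yield a continuous representation of the proper Poincaré group generated by the modular conjugations. For locally generated nets, positivity of the energy then identifies the modular groups with the boosts. For such nets the modular stability condition, introduced in [8] as a sufficient criterion for a vacuum, is therefore also necessary. The example of Chapter V shows that the CGMA by itself implies no continuity of the Lorentz transformations, although it does for the translations [9].

Two questions remain open here. Our proof of (a)⇒(b) needs (4.2) for all real $b$, and this is where bounded localization enters. We do not know whether the CGMA and inner continuity would suffice. Also, the example rests on the isomorphism $\mathcal L_+^\uparrow\cong PSL(2,\mathbb C)$, and we do not know whether continuity is automatic for $d\ne4$.

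## References

1. A.D. Alexandrov, Mappings of spaces with families of cones and space-time transformations, *Ann. Mat. Pura Appl.* **103**, 229–257 (1975).
2. H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, *J. Math. Phys.* **4**, 1343–1362 (1963).
3. F. Bachmann, *Aufbau der Geometrie aus dem Spiegelungsbegriff*, second edition, Springer, 1973.
4. J. Bisognano and E.H. Wichmann, On the duality condition for a hermitian scalar field, *J. Math. Phys.* **16**, 985–1007 (1975); On the duality condition for quantum fields, *ibid.* **17**, 303–321 (1976).
5. H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, *Commun. Math. Phys.* **143**, 315–332 (1992).
6. H.-J. Borchers, On Poincaré transformations and the modular group of the algebra associated with a wedge, *Lett. Math. Phys.* **46**, 295–301 (1998).
7. R. Brunetti, D. Guido and R. Longo, Modular structure and duality in conformal quantum field theory, *Commun. Math. Phys.* **156**, 201–219 (1993).
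8. D. Buchholz, O. Dreyer, M. Florig and S.J. Summers, Geometric modular action and spacetime symmetry groups, *Rev. Math. Phys.* **12**, 475–560 (2000); arXiv:math-ph/9805026. Citations refer to the version of May 1998.
9. D. Buchholz, M. Florig and S.J. Summers, An algebraic characterization of vacuum states in Minkowski space. II. Continuity aspects, *Lett. Math. Phys.* **49**, 337–350 (1999); arXiv:math-ph/9909003.
10. D. Buchholz and S.J. Summers, An algebraic characterization of vacuum states in Minkowski space. III. Reflection maps, *Commun. Math. Phys.* **246**, 625–641 (2004); arXiv:math-ph/0309023.
11. D.R. Davidson, Modular covariance and the algebraic PCT/spin-statistics theorem, preprint, arXiv:hep-th/9511216.
12. W. Dybalski and V. Morinelli, The Bisognano–Wichmann property for asymptotically complete massless QFT, *Commun. Math. Phys.* **380**, 1267–1294 (2020).
13. J.-P. Eckmann and K. Osterwalder, An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields, *J. Funct. Anal.* **13**, 1–12 (1973).
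14. D. Guido and R. Longo, An algebraic spin and statistics theorem, *Commun. Math. Phys.* **172**, 517–533 (1995).
15. A. Klein and L.J. Landau, Construction of a unique self-adjoint generator for a symmetric local semigroup, *J. Funct. Anal.* **44**, 121–137 (1981).
16. B. Kuckert, A new approach to spin & statistics, *Lett. Math. Phys.* **35**, 319–331 (1995).
17. G. Lechner and R. Longo, Localization in nets of standard spaces, *Commun. Math. Phys.* **336**, 27–61 (2015).
18. V. Morinelli, The Bisognano–Wichmann property on nets of standard subspaces, some sufficient conditions, *Ann. Henri Poincaré* **19**, 937–958 (2018).
19. J. Mund, The Bisognano–Wichmann theorem for massive theories, *Ann. Henri Poincaré* **2**, 907–926 (2001).
20. M.A. Rieffel and A. Van Daele, A bounded operator approach to Tomita–Takesaki theory, *Pacific J. Math.* **69**, 187–221 (1977).
21. L.J. Thomas and E.H. Wichmann, Standard forms of local nets in quantum field theory, *J. Math. Phys.* **39**, 2643–2681 (1998).
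22. H.-W. Wiesbrock, Symmetries and modular intersections of von Neumann algebras, *Lett. Math. Phys.* **39**, 203–212 (1997).
23. E.C. Zeeman, Causality implies the Lorentz group, *J. Math. Phys.* **5**, 490–493 (1964).
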